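\documentclass[12pt,twoside]{amsart}

\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Long extremal rays and projective space]
{Long extremal rays and projective space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E30; Secondary 14J45}
\keywords{lengths of extremal rays, Bend-and-Break, projective space}

\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ev}{ev}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the Fujino--Jovinelly--Lehmann--Riedl characterization of projective space, using a form of Bend-and-Break in which marked points collide in pairs.
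\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The ground field is $\mathbb C$ unless stated otherwise. This note concerns the problem of recognizing $\PP^n$ from the degrees of its rational curves, which goes back to \cite{Mori79}. The smooth case was settled in \cite{CMSB} (see also \cite{Keb02a}). Toric pairs were treated in \cite{Fuj03} and quotient singularities in \cite{Chen17}. The following general statement is due to Fujino, Jovinelly, Lehmann and Riedl. Our purpose is to prove it more simply.

\begin{thm}[{\cite[Theorem 1.1]{FJLR}}]\label{thm:main}
Let $X$ be a normal projective variety of dimension $n$, and let $\Delta\geq 0$ be an $\mathbb R$-divisor with $K_X+\Delta$ $\mathbb R$-Cartier. Let $R\subset \NE(X)$ be a $(K_X+\Delta)$-negative extremal ray that is rational and relatively ample at infinity. If
\[
l(R):=\inf\bigl\{-(K_X+\Delta)\cdot \ell \mid \ell \text{ is a rational curve with } [\ell]\in R\bigr\}>n,
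\]
then $X\simeq \PP^n$, $\deg\Delta<1$, and $(X,\Delta)$ is terminal.
\end{thm}

For log canonical pairs, every negative extremal ray is rational and relatively ample at infinity, so only the condition on the length remains.

The proof in \cite{FJLR} first reduces to a terminal Fano variety, using quasi-log schemes \cite{Fuj25}, the optimal Bend-and-Break bound \cite{JLR25a}, and a terminalization \cite{BCHM}. It then takes the very free curves of higher genus constructed in \cite{JLR25b} and breaks off a very free rational curve of degree $n+1$ by a delicate analysis on a resolution. Finally it quotes \cite[Theorem 4.2]{CMSB}. Very free rational curves in the smooth loci of singular Fano varieties have since been constructed in \cite{JLR26, CT26, Xu26}, but these are substantial theorems in their own right.

We use none of these results, and we never improve the singularities of $X$. Apart from textbook material, our only inputs are the contraction theorem and the vanishing theorem behind it, both from \cite{Fuj11}.

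The new ingredient is the following count (Lemma \ref{lem:count}). Suppose that all rational curves on $X$ have degree at least $m$, and consider an $nN$-dimensional family of maps from a curve to $X$. After a finite projection to $\PP^n$, prescribing the images of $N$ marked points is a system of $nN$ \emph{linear} equations. It has a solution if we allow base points. Each base point breaks off a rational curve, of degree at least $m$. We let the other marked points collide in pairs. Each collision breaks off a chain joining two general points of $X$, and this chain has degree at least $2m$ unless it is a single curve too short to degenerate. If that exception never occurs, every marked point but one uses up degree $m$. When $l(R)>n$, there is not that much degree available.

Section \ref{sec:rays} adapts an argument of Kawamata to find a suitable curve in a fiber of the contraction of $R$. Section \ref{sec:char} carries out the count, reproves the case of \cite[Theorem 4.2]{CMSB} that we need, and deduces Theorem \ref{thm:main}.

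\section{Extremal rays for normal pairs}\label{sec:rays}

A \emph{normal pair} $(X,\Delta)$ consists of a normal variety and an effective $\mathbb R$-divisor with $K_X+\Delta$ $\mathbb R$-Cartier. Its non-lc locus $\Nlc(X,\Delta)$ is cut out by the non-lc ideal sheaf $\mathcal J_{\mathrm{NLC}}(X,\Delta)$. When $X$ is projective, an extremal ray $R$ is \emph{rational} if $R=\NE(X)\cap D^\perp$ for a nef Cartier divisor $D$. It is \emph{relatively ample at infinity} if moreover $D$ is ample on $\Nlc(X,\Delta)$. In that case no curve in $\Nlc(X,\Delta)$ has class in $R$. We quote two results.

\begin{thm}[{Contraction, \cite[Theorem 1.1 and Section 16]{Fuj11}}]\label{thm:contraction}
Let $(X,\Delta)$ be a projective normal pair, and let $R$ be a $(K_X+\Delta)$-negative extremal ray that is rational and relatively ample at infinity. Then there is a non-finite morphism $\varphi\colon X\to W$ onto a projective variety which contracts exactly the curves with class in $R$.
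\end{thm}

\begin{thm}[{Vanishing, \cite[Theorem 8.1]{Fuj11}}]\label{thm:vanishing}
Let $(X,\Delta)$ be a normal pair and $\varphi\colon X\to W$ a projective morphism onto a variety. If $A$ is Cartier and $A-(K_X+\Delta)$ is $\varphi$-ample, then $R^i\varphi_*\bigl(\mathcal J_{\mathrm{NLC}}(X,\Delta)\otimes\OO_X(A)\bigr)=0$ for all $i>0$.
\end{thm}

The proof of the next lemma is that of \cite{Kaw91}, with \'etale neighborhoods in place of analytic ones so that Theorem \ref{thm:vanishing} applies. That a suitable vanishing theorem would carry Kawamata's argument beyond the klt case was pointed out in \cite{Fuj07}.

\begin{lem}\label{lem:fiber}
In the situation of Theorem \ref{thm:contraction}, let $F=\varphi^{-1}(w)$ be a fiber of dimension $r\geq 1$, and let $\nu\colon E\to X$ be the normalization of an $r$-dimensional component of $F$. Then the smooth locus of $E$ contains a smooth projective curve $C$ with
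\[
K_E\cdot C\leq \nu^*(K_X+\Delta)\cdot C.
\]
\end{lem}

\begin{proof}
Let $H$ be very ample, let $X'$ be the intersection of $r-1$ general members of $|H|$, and put $\Delta'=\Delta|_{X'}$. By Bertini's theorem, $(X',\Delta')$ is a normal pair that is log canonical outside $\Nlc(X,\Delta)$, and $F'=(F\cap X')_{\mathrm{red}}$ has dimension one. Likewise $C=\nu^{-1}(X')$ is a smooth irreducible curve in the smooth locus of $E$, mapping birationally onto a component $C_0$ of $F'$. Adjunction adds $(r-1)H$ to both $K_E$ and $K_X+\Delta$, so we must show that
\[
\deg K_C\leq (K_{X'}+\Delta')\cdot C_0.
\]

Suppose not. Choose a divisor $A_0$ supported at smooth points of the curve $F'$, whose pullback to $C$ is a canonical divisor and whose degree on every other one-dimensional component is very large. Then $A_0-(K_{X'}+\Delta')$ has positive degree on every curve in $F'$.

After base change to an \'etale neighborhood of $w$, the divisor $A_0$ extends to a Cartier divisor $A$ on $X'$. Indeed, it suffices to extend one smooth point $p$ of $F'$. A general hyperplane section through $p$ is transverse to $F'$ at $p$ and finite over a neighborhood of $w$. After an \'etale base change, its connected component through $p$ meets $F'$ only at $p$.

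Shrinking the base and keeping the connected component of $X'$ that contains $C_0$, we may assume that $A-(K_{X'}+\Delta')$ is $\varphi$-ample and that all fibers have dimension at most one. Put $\mathcal F=\mathcal J_{\mathrm{NLC}}(X',\Delta')\otimes\OO_{X'}(A)$. As $C_0\not\subset\Nlc(X',\Delta')$, the restriction map $\mathcal F\to\nu_*\OO_C(K_C)$ is surjective outside a finite set. Since $R^2\varphi_*$ vanishes on coherent sheaves, we get a surjection
\[
(R^1\varphi_*\mathcal F)_w\longrightarrow H^1(C,\OO_C(K_C))\neq 0.
\]
This contradicts Theorem \ref{thm:vanishing}.
\end{proof}

\section{Characterizing projective space}\label{sec:char}

We first give a numerical criterion for two general points to lie on a rational curve that cannot degenerate. We then show that this property characterizes $\PP^n$, and finally we check the criterion using Lemma \ref{lem:fiber}.

\subsection{Short curves}

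In this subsection and the next, $X$ is a projective variety of dimension $n\geq 1$, $H$ is an ample and globally generated line bundle on $X$, and $m$ is a positive integer such that
\begin{equation}\label{eq:m}
H\cdot \ell\geq m\quad\text{for every rational curve }\ell\subset X.
\end{equation}
Degrees of curves are taken with respect to $H$.

\begin{defn}
A rational curve on $X$ is \emph{short} if its degree is less than $2m$. We call $X$ \emph{short-connected} if the pairs of points lying on a common short curve are dense in $X\times X$.
\end{defn}

As in \cite{MM86} and \cite{JLR25a}, we break off many rational curves at once. We impose incidence conditions as linear equations on tuples of sections, a device familiar from enumerative geometry (see e.g.\ \cite{FL23}). The following lemma holds over any algebraically closed field.

\begin{lem}\label{lem:count}
Let $C$ be a smooth projective curve and $\mathcal L$ a line bundle of degree $d$ on $C$. Let $M\subset \Mor(C,X)$ be a locally closed subvariety with $f^*H\simeq\mathcal L$ for all $f\in M$, and let $N$ be a positive integer.
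\begin{enumerate}[\rm(1)]
\item If $\dim M\geq (n+1)N$, then $d\geq mN$.
\item If $\dim M\geq nN$ and $X$ is not short-connected, then $d\geq m(N-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $n+1$ sections of $H$ defining a finite morphism $\pi\colon X\to\PP^n$. Pulling them back gives a morphism from $M$ to the projective space $\PP$ of lines in $H^0(C,\mathcal L)^{\oplus(n+1)}$. Its fibers are finite, because $\pi\circ f$ determines $f$ up to finitely many choices.

Identify maps with their graphs, and let $\overline M$ be the closure of $M$ in $\PP\times\Hilb(C\times X)$. A point $z\in\overline M$ consists of a nonzero tuple of sections $s_z$, up to scale, and a subscheme $\Gamma_z\subset C\times X$. For $c\in C$, let $\Gamma_z(c)\subset X$ be the reduced fiber of $\Gamma_z$ over $c$. We need three facts.
\begin{enumerate}[(a)]
\item Any system of at most $\dim M$ homogeneous linear equations on $H^0(C,\mathcal L)^{\oplus(n+1)}$ is satisfied by some $s_z$.
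\item Each $\Gamma_z(c)$ is a point or a union of rational curves. For fixed $z$, the degrees of the one-dimensional $\Gamma_z(c)$ add up to at most $d$.
\item If $\Gamma_z(c)$ is a point $x$, then $s_z(c)\neq 0$ and $\pi(x)=[s_z(c)]$.
\end{enumerate}

Fact (a) holds because the image of $\overline M$ in $\PP$ is closed of dimension $\dim M$. For the others, take a smooth pointed curve $(T,0)\to(\overline M,z)$ sending $T\setminus\{0\}$ into $M$. It defines a rational map $\Phi\colon C\times T\dashrightarrow X$. By flatness, $\Gamma_z$ is the fiber over $0$ of the closure of the graph of $\Phi$. Resolve $\Phi$ by a sequence of point blow-ups $S\to C\times T$. Then $\Gamma_z(c)$ is the image of the fiber of $S$ over $(c,0)$, which is a point or a tree of smooth rational curves. These trees are disjoint and lie in one fiber of $S\to T$, on which the nef pullback of $H$ has degree $d$. This proves (b).

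If $\Gamma_z(c)$ is a point, then $\Phi$ is regular at $(c,0)$ by Zariski's main theorem. Near $(c,0)$ the tuple $s=(s_t)_{t\in T}$ therefore equals $\lambda u$, where $u$ is a nowhere vanishing tuple defining $\pi\circ\Phi$ and $\lambda$ is a regular function. But $s$ has only finitely many zeros on the surface $C\times T$, since $s_t$ has none for $t\neq0$ and $s_0\neq 0$. So $\lambda$ is a unit, and (c) follows.

\medskip

(1) Take distinct points $c_1,\dots,c_N\in C$. By (a), some $s_z$ vanishes at all of them. By (c), no $\Gamma_z(c_i)$ is a point, so (b) and \eqref{eq:m} give $d\geq mN$.

\medskip

(2) Fix general points $y_1,\dots,y_N\in\PP^n$. Since $X$ is not short-connected, no short curve meets two of the disjoint sets $\pi^{-1}(y_i)$. If $\Gamma_z(c)$ meets two of them, it is thus neither a point nor a single short curve, and so it has degree at least $2m$.

For $I\subset\{1,\dots,N\}$, let $Z_I\subset C^N$ be the set of $(c_1,\dots,c_N)$ for which some $z\in\overline M$ satisfies
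\[
\dim\Gamma_z(c_i)\geq 1\ \text{ for } i\in I,
\qquad
\Gamma_z(c_i)\cap\pi^{-1}(y_i)\neq\emptyset\ \text{ for } i\notin I.
\]
These are closed conditions on $\overline M\times C^N$ and $\overline M$ is projective, so $Z_I$ is closed. The sets $Z_I$ cover $C^N$. Indeed, requiring each $s_z(c_i)$ to lie on the line represented by $y_i$ imposes $nN$ linear equations. They have a solution $z$ by (a), and by (c) every index $i$ then satisfies one of the two conditions.

As $C^N$ is irreducible, $Z_I=C^N$ for some $I$. Group the indices outside $I$ into pairs, with at most one left over. Choose $(c_1,\dots,c_N)$ so that two coordinates agree exactly when their indices are paired, and take a corresponding $z$. Each index in $I$ contributes at least $m$ to the sum in (b), and each pair contributes at least $2m$. Hence $d\geq m(N-1)$.
\end{proof}

Mori's reduction to positive characteristic \cite{Mori79} turns this into a numerical criterion. The first assertion below recovers the degree bound of \cite{JLR25a}, without control on the position of the rational curve.

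\begin{thm}\label{thm:criterion}
Let $C$ be a smooth projective curve in the smooth locus of $X$, and put $\kappa=(-K_X\cdot C)/(H\cdot C)$. Then $m\kappa\leq n+1$. If $m\kappa>n$, then $X$ is short-connected.
\end{thm}

\begin{proof}
We may assume $\kappa>0$. Spread out $X$, $H$ and $C$ over a finitely generated subring of $\mathbb C$. Maps from $\PP^1$ of bounded degree form a scheme of finite type over this ring. Condition \eqref{eq:m} says that there are no such maps of degree $1,\dots,m-1$. Failure of short-connectedness says that evaluation at two points is not dominant in degrees $1,\dots,2m-1$. By Chevalley's theorem, each of these properties passes from the generic fiber to the geometric fibers over a dense open set. So it suffices to prove the theorem over an algebraically closed field of characteristic $p>0$.

Let $g$ be the genus of $C$. Precomposing with Frobenius morphisms gives maps $f\colon C'\to X$ of arbitrarily large degree $d$, with image $C$ and with $C'$ of genus $g$. By \cite[II.1.2]{Kol96},
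\[
\dim_{[f]}\Mor(C',X)\geq \kappa d+n(1-g).
\]
Fixing the class of $f^*H$ in $\operatorname{Pic}^d(C')$ lowers the dimension by at most $g$. Thus Lemma \ref{lem:count} applies to a family $M$ with $\dim M\geq\kappa d-(n+1)g$. Take $N$ as large as each part of the lemma allows, divide by $d$, and let $d\to\infty$. Part (1) gives $m\kappa\leq n+1$. If $X$ is not short-connected, part (2) gives $m\kappa\leq n$.
\end{proof}

\subsection{Short-connected varieties}

The next statement is a case of \cite[Theorem 4.2]{CMSB}. A reader willing to quote that result, as \cite{FJLR} does, may skip the proof. We follow \cite{Keb02a}, where Step 2 is credited to Miyaoka and to \cite{CMSB}, and the identification of the $\PP^1$-bundle to \cite{Mori79}. The local degree argument in Step 3 replaces the appeal made there to the theory of singular rational curves \cite{Keb02b}.

\begin{thm}\label{thm:short}
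If $X$ is a normal complex projective variety and is short-connected, then $X\simeq\PP^n$.
\end{thm}

\begin{proof}
The case $n=1$ is clear, so let $n\geq2$.

\smallskip

\emph{Step 1: The family of short curves through a point.}
Fix a general point $x\in X$. The space $\operatorname{RatCurves}^{\mathrm n}(x,X)$ of \cite[II.2]{Kol96} is the quotient, by the two-dimensional group $\operatorname{Aut}(\PP^1,0)$, of the normalized space of maps $(\PP^1,0)\to(X,x)$ that are birational onto their images. Some component $V$ parametrizes a dominant family of curves of degree $d<2m$. A limit of these curves is a cycle with rational components, so by \eqref{eq:m} it is reduced and irreducible. Hence the normal variety $V$ is finite over the Chow variety, and is projective. It carries a $\PP^1$-bundle $\rho\colon P\to V$ with a section $\sigma$, and a surjection $\ev\colon P\to X$ with $\ev(\sigma)=x$.

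Let $B\subset P$ be an irreducible curve that is neither a fiber nor contained in $\sigma$. Pulling $P$ back to the normalization of $B$ gives a ruled surface $S$, with distinct sections $\sigma_S$ and $B_S$ induced by $\sigma$ and $B$. Their difference is numerically a multiple of a fiber $F_S$, and intersecting with $H$ gives
\begin{equation}\label{eq:ruled}
B_S\equiv\sigma_S+bF_S,\qquad b=(\ev^*H\cdot B)/d.
\end{equation}
The map $S\to X$ has two-dimensional image and contracts $\sigma_S$, so $\sigma_S^2<0$. Since $B_S\cdot\sigma_S\geq0$, we get $b>0$. Thus $\ev$ contracts no curve outside $\sigma$. In the Stein factorization
\[
P\xrightarrow{\ \alpha\ }Y\xrightarrow{\ \beta\ }X,
\]
the map $\alpha$ therefore contracts $\sigma$ to a point $o$ and is an isomorphism elsewhere. In particular $\dim V=n-1$.

Let $F$ be a general fiber of $\rho$, let $f=\ev|_F$, and let $\ell=f(F)$. Then $\ell$ is not contained in the branch locus of $\beta$. It lies in the smooth locus $X_{\mathrm{sm}}$, because $\ev^{-1}(\operatorname{Sing}X)$ has dimension at most $n-2$. As the family is dominant and fixes $x$, generic smoothness shows that $f^*T_X$ is ample \cite[II.3.10]{Kol96}. So the space of pointed maps is smooth at $f$, of dimension $-K_X\cdot\ell$. This dimension is also $\dim V+2=n+1$, whence
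\[
f^*T_X\simeq\OO(2)\oplus\OO(1)^{\oplus(n-1)}.
\]
Thus $f$ is an immersion with normal bundle $N_f\simeq\OO(1)^{\oplus(n-1)}$, and its tangent direction at $x$ is general. Moreover $f^{-1}(x)$ is one point, since $\ev^{-1}(x)\setminus\sigma$ is finite. Together with smoothness at $f$, this shows that $F$ is the only fiber with image $\ell$.

\smallskip

\emph{Step 2: Every irreducible curve $B\neq F$ in $P$ with $\ev(B)=\ell$ is disjoint from $\sigma$.}
Such a curve is not a fiber, and the number $b$ in \eqref{eq:ruled} is the degree of $B\to\ell$. Since $\ev$ is \'etale at a general point of $B$, the map $S\to X$ is an immersion at a general point of $B_S$. Its differential therefore gives a nonzero map from the normal bundle of $B_S$ to the pullback of $N_f$. The latter is a sum of line bundles of degree $b$, so $B_S^2\leq b$. By \eqref{eq:ruled}, $B_S\cdot\sigma_S=B_S^2-b\leq0$. Hence $B\cap\sigma=\emptyset$.

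\smallskip

\emph{Step 3: $Y\simeq\PP^n$.}
By Step 2, $\beta^{-1}(\ell)$ coincides with $\alpha(F)$ near $o$. A general point of $\ell$ close to $x$ is not a branch point, and it has only one preimage close to $o$. So the finite map $\beta$ has local degree one at $o$. As $X$ is smooth at $x$, it is a local analytic isomorphism there, and $Y$ is smooth at $o$.

The curve $\alpha(F)$ has a general tangent direction at $o$. Hence a function of order $k$ at $o$ vanishes to order exactly $k$ along $\sigma$, that is, $\alpha_*\OO_P(-k\sigma)=\mathfrak m_o^k$. For a general very ample divisor $A$ on $P$ we have $A=\alpha^*\alpha_*A-j\sigma$ with $j>0$, so $-\sigma$ is $\alpha$-ample. Therefore $P=\operatorname{Proj}_Y\bigoplus_k\mathfrak m_o^k$ is the blow-up of $Y$ at $o$. In particular $V\simeq\sigma\simeq\PP^{n-1}$, and $\sigma$ has normal bundle $\OO(-1)$. The sequence
\[
0\to\OO_V\to\rho_*\OO_P(\sigma)\to\OO_V(-1)\to0
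\]
splits, so $P\simeq\PP_V(\OO\oplus\OO(-1))$ is the blow-up of $\PP^n$ at a point, with exceptional divisor $\sigma$. Thus $Y\simeq\PP^n$, the curve $\alpha(F)$ is a line, and $\beta^*H\simeq\OO(d)$.

\smallskip

\emph{Step 4: $\beta$ is an isomorphism.}
The ramification divisor of $\beta$ has degree $-(n+1)-K_X\cdot\ell=0$ on the line $\alpha(F)$. So it is zero, and $\beta$ is \'etale over $X_{\mathrm{sm}}$. The complement of $\beta^{-1}(X_{\mathrm{sm}})$ in $\PP^n$ has codimension at least two, so $\beta^{-1}(X_{\mathrm{sm}})$ is the universal cover of $X_{\mathrm{sm}}$.

If $\deg\beta>1$, a nontrivial deck transformation extends to an element $\gamma\in\operatorname{PGL}_{n+1}(\mathbb C)$ of finite order with $\beta\circ\gamma=\beta$. Two eigenvectors with different eigenvalues span an invariant line on which $\gamma$ acts nontrivially. This line maps with degree at least two onto its image, which is then a rational curve of degree at most $d/2<m$. This contradicts \eqref{eq:m}. Hence $\beta$ is finite and birational, and it is an isomorphism because $X$ is normal.
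\end{proof}

\subsection{General case}

It remains to combine the results above.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a very ample divisor $H$ on $X$. Let $a>0$ be the real number such that $-(K_X+\Delta)$ and $aH$ agree on $R$, and let $m$ be the least integer with $ma>n$. Since $l(R)>n$, every rational curve with class in $R$ has $H$-degree at least $m$.

Take $\nu\colon E\to X$ and $C\subset E$ as in Lemma \ref{lem:fiber}. The finite map $\nu$ sends every curve to a curve with class in $R$. So $(E,\nu^*H,m)$ satisfies \eqref{eq:m}, and Lemma \ref{lem:fiber} gives
\[
\kappa:=\frac{-K_E\cdot C}{\nu^*H\cdot C}\geq a.
\]
The first assertion of Theorem \ref{thm:criterion} yields $n<m\kappa\leq\dim E+1$. Hence $\dim E=n$, that is, $E=X$. The second assertion now shows that $X$ is short-connected, and $X\simeq\PP^n$ by Theorem \ref{thm:short}.

Applying the hypothesis to a line gives $n+1-\deg\Delta>n$. So $\deg\Delta<1$, and $\Delta$ has multiplicity less than $1$ at every point. On a smooth variety this forces terminality. Indeed, blowing up a subvariety $Z$ of codimension at least two near its generic point creates a divisor of discrepancy $\operatorname{codim}Z-1-\operatorname{mult}_Z\Delta>0$. The crepant pullback of $\Delta$ is then at most its strict transform, which again has all multiplicities less than $1$. Every exceptional divisor is reached by finitely many such blow-ups \cite[Lemma 2.45]{KM98}, so by induction its discrepancy is positive.
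\end{proof}

\end{document}
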